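\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amscd}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\To}{\longrightarrow}
\newcommand{\X}{\mathfrak X}
\newcommand{\B}{\mathfrak B}
\newcommand{\K}{\mathfrak K}
\newcommand{\cc}{\mathfrak c}
\newcommand{\Pw}{\mathcal P(\omega)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\RO}{RO}

\title[Separably injective spaces without $\ell_\infty$]{When does every $\lambda$-separably injective Banach space contain $\ell_\infty$?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the continuum hypothesis is equivalent to the statement that every infinite-dimensional $1$-separably injective Banach space contains $\ell_\infty$, and that for every $\lambda>1$ there is, in ZFC, an infinite-dimensional $\lambda$-separably injective space without a copy of $\ell_\infty$.

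For spaces of continuous functions the answer is different. All infinite-dimensional $\lambda$-separably injective spaces $C(K)$ contain $\ell_\infty$ if and only if $\lambda<2$, $\mathfrak c\leq\aleph_2$ and $\mathcal P(\omega)$ has the weak Freese--Nation property. Thus the sufficient condition for a counterexample found by Avil\'es and Koszmider is replaced, in both classes and for every constant, by a necessary and sufficient one.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda\geq 1$. A real Banach space $X$ is $\lambda$-separably injective when each operator $t:R\To X$ defined on a subspace $R$ of a separable Banach space $S$ has an extension to $S$ of norm at most $\lambda\|t\|$. If this remains true when only $R$ is required to be separable, then $X$ is $\lambda$-universally separably injective. The constant is omitted when its value does not matter. The theory of these spaces is developed in \cite{sepiny,sepinybook}. In particular, a space $C(K)$, always taken with the supremum norm, is $1$-separably injective if and only if the compact space $K$ is an $F$-space, meaning that disjoint cozero sets have disjoint closures.

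We say that $X$ contains $\ell_\infty$ if it has a subspace isomorphic to $\ell_\infty$. All infinite-dimensional universally separably injective spaces do so \cite{sepiny}, and one is led to the following statements:
\begin{itemize}
\item[$(A_\lambda)$] Every infinite-dimensional $\lambda$-separably injective Banach space contains $\ell_\infty$.
\item[$(C_\lambda)$] Every infinite-dimensional $\lambda$-separably injective space of the form $C(K)$ contains $\ell_\infty$.
\end{itemize}
The spaces $c_0$ and $c$ show that $(A_2)$ and $(C_3)$ are false. On the other hand, under the Continuum Hypothesis (CH) an argument of Lindenstrauss \cite{lindenstrauss} makes every $1$-separably injective space $1$-universally separably injective (cf.\ \cite{sepiny}), so CH implies $(A_1)$. Avil\'es and Koszmider \cite{AK} proved that $(C_1)$, and hence $(A_1)$, fails if $\Pw/fin$ has an $\omega_2$-chain, as it does under Martin's Axiom and $\neg$CH. Their example is $C(\K)$, where $\K$ is the Stone space of a tightly $\sigma$-filtered Boolean algebra that goes back to Dow and Hart \cite{DowHart}. This is the strongest earlier result that we know. It leaves aside the models of $\neg$CH without such chains, like those obtained by adding Cohen reals to a model of CH \cite{Kunen}, and it gives no example in ZFC for constants close to $1$.

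The purpose of this paper is to determine exactly when each of these statements holds. We prove in ZFC (Corollaries~\ref{mainA} and~\ref{mainC}) that
\begin{align*}
(A_\lambda)\ &\Longleftrightarrow\ \lambda=1\text{ and CH holds},\\
(C_\lambda)\ &\Longleftrightarrow\ \lambda<2,\ \cc\leq\aleph_2\text{ and }\Pw\text{ has the weak Freese--Nation property}.
\end{align*}
The same conditions characterize when all $\lambda$-separably injective spaces of the respective class are universally separably injective. So in Lindenstrauss' theorem neither the axiom nor the constant can be relaxed.

Here $\Pw$ has the weak Freese--Nation property (cf.\ \cite{FKS}) if one can assign a countable family $F(A)\subset\Pw$ to each $A\subset\omega$ in such a way that
\begin{equation}\label{wfn}
A\subset A'\ \Longrightarrow\ A\subset C\subset A'\text{ for some }C\in F(A)\cap F(A').
\end{equation}
By \cite[Corollary 5.5]{Geschke}, this property together with $\cc\leq\aleph_2$ is equivalent to $\Pw$ being tightly $\sigma$-filtered. That axiom holds under CH and after adding $\aleph_2$ Cohen reals to a model of CH; we refer to \cite{AviRos} for an account and for a recent application to $C(\omega^*)$. Therefore, in the $\aleph_2$-Cohen model there is a counterexample to $(A_1)$ but none to $(C_1)$, while $\cc\geq\aleph_3$ alone is enough to refute $(C_1)$. Our proofs also show that the space of \cite{AK} contains $\ell_\infty$ precisely when $\Pw$ is tightly $\sigma$-filtered.

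The counterexamples to $(A_\lambda)$ are obtained by iterating push-outs of Banach spaces. For $\lambda=1$ this is essentially the construction of \cite{unidisp,AviBre}, and what is new is that $\omega_2$ separated vectors in such a space always include a copy of the basis of $\ell_1(\omega_2)$ (Theorem~\ref{ellone}). For $\lambda>1$ we take push-outs only along operators of norm at most $1/\lambda$, which produces a convexity inequality (Theorem~\ref{convexity}) incompatible with the non-distortion of $\ell_\infty$ proved by Partington \cite{Partington}. The last three sections deal with $(C_\lambda)$. There we use the skeleton lemma of \cite{AK}, and we adapt Geschke's argument \cite{Geschke} that complete algebras of size at least $\aleph_3$ are not tightly $\sigma$-filtered, Lindenstrauss' method of extending operators one dimension at a time, and a diagonalization in the manner of Haydon \cite{Haydon}.

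\section{$\theta$-filtered Banach spaces}

Let $R\subset S$ and $X$ be Banach spaces, and let $t:R\To X$ be an operator with $\|t\|\leq1$. Their push-out is $X'=(X\oplus_1S)/\{(tr,-r):r\in R\}$, which comes with a commutative diagram
$$
\begin{CD}
X @>>> X'\\
@AtAA @AAuA\\
R @>>> S.
\end{CD}
$$
The upper arrow is an isometric embedding because $\|x+tr\|+\|r\|\geq\|x\|$, and we treat it as an inclusion. Then $u$ extends $t$, $\|u\|\leq 1$ and $X'=X+u(S)$. Symmetrically, $u$ is an isometric embedding if $t$ is. The usual description of the dual of a quotient gives the following: if $\varphi\in X^*$ and $\psi\in S^*$ satisfy $\psi|_R=\varphi\circ t$, then there is a unique functional $\varphi'$ on $X'$ with $\varphi'|_X=\varphi$ and $\varphi'\circ u=\psi$, and moreover $\|\varphi'\|=\max\{\|\varphi\|,\|\psi\|\}$.

\begin{defn}\label{filtered}
Let $0<\theta\leq1$. A Banach space $\X$ is $\theta$-filtered if it has an increasing chain of closed subspaces $\{X_\alpha\}_{\alpha\leq\xi}$ such that:
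\begin{enumerate}
\item $X_0=\{0\}$ and $X_\xi=\X$,
\item $X_\alpha$ is the closure of $\bigcup_{\beta<\alpha}X_\beta$ when $\alpha$ is a limit ordinal,
\item for each $\alpha<\xi$, the space $X_{\alpha+1}$ is the push-out given by separable spaces $R_\alpha\subset S_\alpha$ and an operator $t_\alpha:R_\alpha\To X_\alpha$ with $\|t_\alpha\|\leq\theta$.
\end{enumerate}
We write $u_\alpha:S_\alpha\To X_{\alpha+1}$ for the canonical extension of $t_\alpha$.
\end{defn}

The tightly $\sigma$-filtered Banach spaces of \cite{AviBre} correspond to the case where $\theta=1$ and all the $t_\alpha$ are isometric embeddings. The book-keeping used there works for every $\theta$.

\begin{prop}\label{exists}
For every $0<\theta\leq 1$ there is an infinite-dimensional $\theta$-filtered Banach space of density at most $\cc$ which is $\theta^{-1}$-separably injective.
\end{prop}

\begin{proof}
A task over a space $X$ will be a triple $(R,S,t)$, where $R\subset S$ are closed subspaces of $C[0,1]$ and $t:R\To X$ has norm at most $\theta$. If $X$ has density at most $\cc$, there are at most $\cc$ tasks over $X$. Partition $\cc$ into sets $\Phi_\alpha$, $\alpha<\cc$, of cardinality $\cc$ with $\min\Phi_\alpha\geq\alpha$. We construct $\{X_\alpha\}_{\alpha\leq\cc}$ by recursion, following (1)--(3). As soon as $X_\alpha$ is defined, we list all tasks over it as $\{(R_\gamma,S_\gamma,t_\gamma):\gamma\in\Phi_\alpha\}$. In this way the task that defines $X_{\alpha+1}$ is always available, and all the spaces have density at most $\cc$.

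Since $\cc$ has uncountable cofinality, every task over $\X=X_\cc$ is a task over some $X_\alpha$ with $\alpha<\cc$. So it equals some $(R_\gamma,S_\gamma,t_\gamma)$, and $u_\gamma$ extends $t_\gamma$ with norm at most $1$. As all separable spaces embed isometrically in $C[0,1]$, the space $\X$ is $\theta^{-1}$-separably injective. The task $(\{0\},C[0,1],0)$ makes it infinite-dimensional.
\end{proof}

For $\theta=1$ this space is even of universal disposition for separable spaces, that is, isometric embeddings $R\To\X$ extend to isometric embeddings of any separable $S\supset R$.

\section{Saturated sets and functionals}

In this section and the next one, $\X$ is a $\theta$-filtered space with the notation of Definition~\ref{filtered}. By induction along the chain, every $\varphi\in\X^*$ satisfies
\begin{equation}\label{norm}
\|\varphi\|=\sup_{\alpha<\xi}\|\varphi\circ u_\alpha\|.
\end{equation}
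We use a version of the skeletons of \cite{Geschke,AviBre,AK}. For $\Gamma\subset\xi$, let $E(\Gamma)$ be the closed linear span of $\bigcup_{\alpha\in\Gamma}u_\alpha(S_\alpha)$, so that $E(\alpha)=X_\alpha$. For each $\alpha<\xi$ fix a countable set $\Sigma_\alpha\subset\alpha$ with $t_\alpha(R_\alpha)\subset E(\Sigma_\alpha)$. We call $\Gamma$ saturated if $\Sigma_\alpha\subset\Gamma$ for all $\alpha\in\Gamma$. Unions and intersections of saturated sets are saturated, and closing a countable set under $\alpha\mapsto\Sigma_\alpha$ keeps it countable. Hence every separable subspace of $\X$ lies in $E(\Gamma)$ for some countable saturated $\Gamma$.

\begin{lem}\label{gluing}
Let $\Gamma_1,\ldots,\Gamma_n$ be saturated, and let $\varphi_1,\ldots,\varphi_n\in B_{\X^*}$ be such that $\varphi_i$ and $\varphi_j$ agree on $E(\Gamma_i\cap\Gamma_j)$ for all $i,j$. Then there is $\varphi\in B_{\X^*}$ such that
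\begin{enumerate}
\item $\varphi$ agrees with $\varphi_i$ on $E(\Gamma_i)$ for every $i$,
\item $\|\varphi\circ u_\alpha\|\leq\theta$ for every $\alpha\notin\Gamma_1\cup\cdots\cup\Gamma_n$.
\end{enumerate}
\end{lem}

\begin{proof}
We define $\varphi$ on $X_\alpha$ by recursion, so that it has norm at most $1$ and agrees with $\varphi_i$ on $E(\Gamma_i\cap\alpha)$ for every $i$. At limit stages we extend by continuity. To pass from $X_\alpha$ to $X_{\alpha+1}$ we must choose the functional $\psi=\varphi\circ u_\alpha$, which can be any element of $B_{S_\alpha^*}$ extending $\varphi\circ t_\alpha$.

Case 1: $\alpha\in\Gamma_i$ for some $i$. Put $\psi=\varphi_i\circ u_\alpha$, which by hypothesis is the same for all such $i$. Since $t_\alpha(R_\alpha)\subset E(\Gamma_i\cap\alpha)$, we have $\psi|_{R_\alpha}=\varphi_i\circ t_\alpha=\varphi\circ t_\alpha$.

Case 2: $\alpha$ belongs to no $\Gamma_i$. Since $\|\varphi\circ t_\alpha\|\leq\theta$, the Hahn--Banach theorem provides an extension $\psi$ with $\|\psi\|\leq\theta$.
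\end{proof}

\begin{thm}\label{ellone}
Let $Y\subset\X$ be a separable subspace and let $\{x_\alpha\}_{\alpha<\omega_2}\subset\X$ satisfy $\|x_\alpha-x_\beta\|\geq\delta>0$ for $\alpha\neq\beta$. Then there is $I\subset\omega_2$ of cardinality $\aleph_2$ such that
$$\dist\Big(\sum_{\alpha\in H}a_\alpha x_\alpha,\,Y\Big)\geq\frac{\delta}{3}\sum_{\alpha\in H}|a_\alpha|$$
for every finite $H\subset I$ and all scalars $a_\alpha$. In particular, every closed subspace of $\X$ of density at least $\aleph_2$ contains an isomorphic copy of $\ell_1(\omega_2)$.
\end{thm}

\begin{proof}
Choose countable saturated sets $\Delta_0$ and $\Gamma_\alpha$ with $Y\subset E(\Delta_0)$ and $x_\alpha\in E(\Gamma_\alpha)$. We claim that there are a saturated $\Delta\supset\Delta_0$ with $|\Delta|\leq\aleph_1$ and a set $I\subset\omega_2$ of cardinality $\aleph_2$ such that the sets $\Gamma_\alpha\setminus\Delta$, $\alpha\in I$, are pairwise disjoint (cf.\ \cite[Lemma 7]{AK}). Suppose not, and define a continuous increasing chain $\{\Delta_\nu\}_{\nu\leq\omega_1}$ of saturated sets of size at most $\aleph_1$ as follows. Given $\Delta_\nu$, take a maximal $I_\nu\subset\omega_2$ for which the sets $\Gamma_\alpha\setminus\Delta_\nu$, $\alpha\in I_\nu$, are pairwise disjoint. Then $|I_\nu|\leq\aleph_1$, and we put $\Delta_{\nu+1}=\Delta_\nu\cup\bigcup_{\alpha\in I_\nu}\Gamma_\alpha$. Now pick $\alpha\notin\bigcup_{\nu<\omega_1}I_\nu$. The countable set $\Gamma_\alpha\cap\Delta_{\omega_1}$ is contained in some $\Delta_\nu$ with $\nu<\omega_1$, so $\alpha$ could have been added to $I_\nu$. This contradiction proves the claim.

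The space $E(\Delta)$ has density at most $\aleph_1$, so it has no $\delta/3$-separated subset of size $\aleph_2$. After discarding at most $\aleph_1$ indices we therefore have $\dist(x_\alpha,E(\Delta))\geq\delta/3$ for all $\alpha\in I$. Given a nonempty finite $H\subset I$ and scalars $a_\alpha$, choose $\varphi_\alpha\in B_{\X^*}$ vanishing on $E(\Delta)$ with $\varphi_\alpha(a_\alpha x_\alpha)\geq|a_\alpha|\delta/3$. Any two of the saturated sets $\Gamma_\alpha\cup\Delta$, $\alpha\in H$, intersect in $\Delta$. By Lemma~\ref{gluing} there is a single $\varphi\in B_{\X^*}$ that vanishes on $E(\Delta)\supset Y$ and satisfies $\varphi(x_\alpha)=\varphi_\alpha(x_\alpha)$ for all $\alpha\in H$. This gives the inequality. For the last assertion, apply it to a separated family of $\aleph_2$ unit vectors of the subspace, which exists by Riesz's lemma.
\end{proof}

\begin{thm}\label{convexity}
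If $\Gamma$ is saturated, $y\in E(\Gamma)$ and $z\in\X$, then
$$\|y+z\|+\|y-z\|\geq 2\|y\|+2(1-\theta)\dist(z,E(\Gamma)).$$
\end{thm}

\begin{proof}
Lemma~\ref{gluing} with $n=1$, applied to a functional that norms $y$, gives $\varphi\in B_{\X^*}$ with $\varphi(y)=\|y\|$ and $\|\varphi\circ u_\alpha\|\leq\theta$ for $\alpha\notin\Gamma$. Take $\chi\in B_{\X^*}$ vanishing on $E(\Gamma)$ with $\chi(z)=\dist(z,E(\Gamma))$, and let $\varphi^\pm=\varphi\pm(1-\theta)\chi$. For $\alpha\in\Gamma$ we have $\varphi^\pm\circ u_\alpha=\varphi\circ u_\alpha$, while for $\alpha\notin\Gamma$ we have $\|\varphi^\pm\circ u_\alpha\|\leq\theta+(1-\theta)$. So $\|\varphi^\pm\|\leq1$ by \eqref{norm}, and
\[\|y+z\|+\|y-z\|\geq\varphi^+(y+z)+\varphi^-(y-z)=2\|y\|+2(1-\theta)\chi(z).\qedhere\]
\end{proof}

\section{Copies of $\ell_\infty$ in $\X$}

The following lemma is a form of Partington's theorem \cite{Partington}. We include its short proof, a blocking argument of the type introduced by James. The unit vectors of $\ell_\infty$ are denoted by $e_n$, $n\in\omega$.

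\begin{lem}\label{james}
Let $X$ be a Banach space and $0<\varepsilon<1/2$.
\begin{enumerate}
\item If $X$ contains $\ell_\infty$, there is an operator $T:\ell_\infty\To X$ with $\|T\|\leq1$ and $\|Te_n\|>1-\varepsilon$ for all $n$.
\item Any such operator satisfies $\|Ta\|\geq(1-2\varepsilon)\|a\|$ for all $a\in\ell_\infty$. Moreover, if $\varphi\in B_{X^*}$ and $|\varphi(Te_n)|>1-\varepsilon$, then for every $A\subset\omega$
$$|\varphi(T1_A)|>1-2\varepsilon\ \text{ if }n\in A,\qquad |\varphi(T1_A)|\leq\varepsilon\ \text{ if }n\notin A.$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $U:\ell_\infty\To X$ be an isomorphic embedding. For infinite $N\subset\omega$, let $m(N)$ be the norm of the restriction of $U$ to the vectors supported on $N$, and let $m=\inf_N m(N)>0$. Choose $N$ with $(1-\varepsilon)m(N)<m$ and split it into infinite sets $N_n$. There are unit vectors $v_n$ supported on $N_n$ with $\|Uv_n\|>(1-\varepsilon)m(N)$. Put $Ta=U(\sum_na_nv_n)/m(N)$, the sum being pointwise.

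(2) Let $\varphi$ and $n$ be as in the statement, $\|a\|\leq1$ and $b=a-a_ne_n$. Since $\|b\pm e_n\|\leq1$, we have $|\varphi(Tb)|+|\varphi(Te_n)|\leq1$. Hence $|\varphi(Ta)-a_n\varphi(Te_n)|\leq\varepsilon$. All the assertions follow from this, as there is such a $\varphi$ for every $n$.
\end{proof}

\begin{thm}\label{notinX}
If $\theta<1$, or if CH fails, then $\X$ does not contain $\ell_\infty$.
\end{thm}

\begin{proof}
Assume that $\X$ contains $\ell_\infty$, and suppose first that $\theta<1$. Take $T$ from Lemma~\ref{james} for $\varepsilon=(1-\theta)/4$, and a countable saturated $\Gamma$ with $Te_0\in E(\Gamma)$. Consider the vectors $a\in\ell_\infty$ with $a_0=0$ and $a_n=\pm1$ for $n>0$. For each of them $\|Te_0\pm Ta\|\leq1$, so Theorem~\ref{convexity} gives
$$2\geq 2(1-\varepsilon)+2(1-\theta)\dist(Ta,E(\Gamma)),$$
that is, $\dist(Ta,E(\Gamma))\leq1/4$. But there are uncountably many vectors $Ta$, at mutual distances at least $2(1-2\varepsilon)\geq1$. This is impossible because $E(\Gamma)$ is separable.

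Suppose now that CH fails, and let $U:\ell_\infty\To\X$ be an isomorphic embedding. There is an almost disjoint family $\{N_\alpha\}_{\alpha<\omega_2}$ of infinite subsets of $\omega$. Theorem~\ref{ellone} applies to $x_\alpha=U1_{N_\alpha}$ and $Y=U(c_0)$, for some $\delta>0$. For finite $H\subset I$, the function $\sum_{\alpha\in H}1_{N_\alpha}$ differs from a characteristic function by an element of $c_0$. Therefore
$$\frac{\delta}{3}|H|\leq\dist\Big(\sum_{\alpha\in H}x_\alpha,\,Y\Big)\leq\|U\|,$$
which is false when $H$ is large.
\end{proof}

\begin{cor}\label{mainA}
For $\lambda\geq1$ the following are equivalent:
\begin{enumerate}
\item Every infinite-dimensional $\lambda$-separably injective Banach space contains $\ell_\infty$.
\item Every $\lambda$-separably injective Banach space is universally separably injective.
\item $\lambda=1$ and CH holds.
\end{enumerate}
\end{cor}

\begin{proof}
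The implications $3\Rightarrow2\Rightarrow1$ are the results of \cite{lindenstrauss,sepiny} recalled in the introduction. If (3) fails, then by Theorem~\ref{notinX} the space of Proposition~\ref{exists} for $\theta=1/\lambda$ is a counterexample to (1).
\end{proof}

\section{Copies of $\ell_\infty$ in $C(\K)$}

We turn to spaces of continuous functions. A Boolean algebra $\B$ is tightly $\sigma$-filtered \cite{Koppelberg} if it is the union of a continuous increasing chain of subalgebras $\{B_\alpha\}_{\alpha<\xi}$, starting from $\{0,1\}$, in which $B_{\alpha+1}$ is generated by $B_\alpha$ and a countable subalgebra $S_\alpha$, and any $b\in B_\alpha$ and $s\in S_\alpha$ with $b\leq s$ have an element of $R_\alpha=B_\alpha\cap S_\alpha$ between them. In this section $\B$ is such an algebra, identified with the algebra of clopen subsets of its Stone space $\K$. By \cite[Proposition 2]{AK}, one can choose $\B$ infinite and with the countable separation property, and then $\K$ is an $F$-space.

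Now $E(\Gamma)$ stands for the subalgebra generated by $\bigcup_{\alpha\in\Gamma}S_\alpha$. We fix countable sets $\Sigma_\alpha\subset\alpha$ with $R_\alpha\subset E(\Sigma_\alpha)$ and define saturated sets as before. Again they are stable under unions and intersections, and each countable subset of $\B$ lies in $E(\Gamma)$ for a countable saturated $\Gamma$. They are also saturated in the sense of \cite{AK}, so we can quote the following.

\begin{lem}[{\cite[Lemma 4]{AK}}]\label{interpolation}
Let $\Gamma_1,\Gamma_2$ be saturated, and let $a\in E(\Gamma_1)$ and $b\in E(\Gamma_2)$ satisfy $a\wedge b=0$. Then there is $r\in E(\Gamma_1\cap\Gamma_2)$ with $a\leq r$ and $r\wedge b=0$.
\end{lem}

The next lemma extracts from a copy of $\ell_\infty$ enough Boolean information to transfer this interpolation property to $\Pw$.

\begin{lem}\label{rightinverse}
If $C(\K)$ contains $\ell_\infty$, then there are a Boolean morphism $h:\B\To\Pw$ and a function $s:\Pw\To\B$ such that
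\begin{enumerate}
\item $h(s(A))=A$ for every $A\subset\omega$,
\item $s(A_1)\wedge s(A_2)\wedge s(A_3)=0$ whenever $A_1\cap A_2\cap A_3=\emptyset$, the sets $A_i$ being not necessarily different.
\end{enumerate}
\end{lem}

\begin{proof}
Take $T$ from Lemma~\ref{james} for $\varepsilon=1/10$, and points $x_n\in\K$ with $|Te_n(x_n)|>9/10$. Put $h(b)=\{n:x_n\in b\}$, and choose clopen sets $s(A)$ with
$$\{x\in\K:|T1_A(x)|\geq4/5\}\subset s(A)\subset\{x\in\K:|T1_A(x)|>2/3\}.$$
Property (1) follows from Lemma~\ref{james}(2). If $A_1\cap A_2\cap A_3=\emptyset$, then $\|\sum_{i}\pm1_{A_i}\|\leq2$ for all choices of signs. Hence $\sum_{i}|T1_{A_i}(x)|\leq2$ at every $x\in\K$, and (2) follows.
\end{proof}

\begin{thm}\label{necessary}
If $C(\K)$ contains $\ell_\infty$, then $\Pw$ has the weak Freese--Nation property and $\cc\leq\aleph_2$.
\end{thm}

\begin{proof}
Let $h$ and $s$ be as in Lemma~\ref{rightinverse}. For $A\subset\omega$ choose a countable saturated $\Lambda_A$ with $s(A),s(\omega\setminus A)\in E(\Lambda_A)$, and put $F(A)=h[E(\Lambda_A)]$. If $A\subset A'$, then $s(A)\wedge s(\omega\setminus A')=0$, so there is $r\in E(\Lambda_A\cap\Lambda_{A'})$ above $s(A)$ and disjoint from $s(\omega\setminus A')$. Then $h(r)\in F(A)\cap F(A')$ and $A\subset h(r)\subset A'$. This proves \eqref{wfn}.

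Suppose, towards a contradiction, that $\cc\geq\aleph_3$. Then the power $\Omega=\omega^{\omega_3}$ of the discrete space $\omega$ has a countable dense set $\{d_n:n\in\omega\}$, by the Hewitt--Marczewski--Pondiczery theorem. Let $\RO(\Omega)$ be the complete Boolean algebra of regular open subsets of $\Omega$. Each of its members is the interior of the closure of a countable union of basic open sets, so it depends on countably many coordinates. The formula $e(C)=\{n:d_n\in C\}$ embeds the algebra of clopen subsets of $\Omega$ into $\Pw$. By Sikorski's extension theorem there is a morphism $\rho:\Pw\To\RO(\Omega)$ with $\rho(e(C))=C$ for all clopen $C$. Put
$$g=\rho\circ h:\B\To\RO(\Omega),\qquad \sigma=s\circ e.$$
Thus $g$ is a morphism, $g(\sigma(C))=C$ for all clopen $C\subset\Omega$, and $\sigma$ sends triples with empty intersection to triples with meet $0$.

Fix $\mathcal A\subset\Pw$ of cardinality $\aleph_1$, and write $C_\alpha(A)=\{x\in\Omega:x_\alpha\in A\}$. For each $\alpha<\omega_3$ choose a saturated $\Gamma_\alpha$ of size at most $\aleph_1$ such that
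$$\sigma(C_\alpha(A)),\ \sigma(C_\alpha(\omega\setminus A))\in E(\Gamma_\alpha)\quad\text{for all }A\in\mathcal A.$$
There is $J_\alpha\subset\omega_3$ of size at most $\aleph_1$ such that all members of $g[E(\Gamma_\alpha)]$ depend only on the coordinates in $J_\alpha$. Pick first $\beta\in\omega_3\setminus(\omega_2\cup\bigcup_{\alpha<\omega_2}J_\alpha)$ and then $\alpha\in\omega_2\setminus J_\beta$. We have $\alpha\neq\beta$, $\beta\notin J_\alpha$ and $\alpha\notin J_\beta$.

Consider the clopen set $D=\{x\in\Omega:x_\alpha=x_\beta\}$ and a countable saturated $\Lambda$ with $\sigma(D)\in E(\Lambda)$. For $A\in\mathcal A$ we have $D\cap C_\alpha(A)\cap C_\beta(\omega\setminus A)=\emptyset$, so $\sigma(D)$ is disjoint from
$$c_A=\sigma(C_\alpha(A))\wedge\sigma(C_\beta(\omega\setminus A))\in E(\Gamma_\alpha\cup\Gamma_\beta).$$
Lemma~\ref{interpolation} gives an element of $E(\Lambda\cap(\Gamma_\alpha\cup\Gamma_\beta))$ above $\sigma(D)$ and disjoint from $c_A$. This algebra is countable, so one element $r$ works for all $A$ in an infinite family $\mathcal A'\subset\mathcal A$. Write $r=\bigvee_{i<k}a_i\wedge b_i$ with $a_i\in E(\Gamma_\alpha)$ and $b_i\in E(\Gamma_\beta)$, and let
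$$U_i=g(a_i),\qquad V_i=g(b_i),\qquad W=\bigcup_{i<k}U_i\cap V_i.$$
The sets $U_i$ do not depend on the coordinate $\beta$, and the sets $V_i$ do not depend on the coordinate $\alpha$. The open set $W$ is a dense subset of $g(r)\supset D$, and
\begin{equation}\label{miss}
W\cap C_\alpha(A)\cap C_\beta(\omega\setminus A)=\emptyset\quad\text{for all }A\in\mathcal A'.
\end{equation}

Choose a finite $N\subset\omega$ such that $\{A\cap N:A\in\mathcal A'\}$ has more than $2^k$ elements. Write the points of $\Omega$ as $(m,n,z)$, where $m$ and $n$ are the coordinates $\alpha$ and $\beta$. For each $n$ the set $\{z:(n,n,z)\in W\}$ is open and dense, so there is one $z$ with $(n,n,z)\in W$ for all $n\in N$. In other words, the sets
$$N_i=\{n\in N:(n,n,z)\in U_i\cap V_i\},\qquad i<k,$$
cover $N$. If $m,n\in N_i$, then $(m,n,z)\in U_i\cap V_i\subset W$. By \eqref{miss}, every $A\in\mathcal A'$ that contains $m$ must contain $n$. So each $A\cap N$ with $A\in\mathcal A'$ is a union of some of the sets $N_i$. There are at most $2^k$ such unions, contrary to the choice of $N$.
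\end{proof}

\section{$F$-spaces under the weak Freese--Nation property}

We prove now a converse, valid for all compact $F$-spaces, zero-dimensional or not. We use Seever's theorem \cite{Seever}: if $K$ is a compact $F$-space and $G,H\subset C(K)$ are nonempty countable sets with $g\leq h$ for all $g\in G$ and $h\in H$, then some $y\in C(K)$ satisfies $g\leq y\leq h$ for all such $g,h$.

In the next two lemmas $F$ is a function as in \eqref{wfn}. A subalgebra $B\subset\Pw$ is called $F$-closed if $F(A)\subset B$ for all $A\in B$. We denote by $V(B)\subset\ell_\infty$ the linear span over $\mathbb Q$ of $\{1_A:A\in B\}$.

\begin{lem}\label{coinitial}
Let $B$ be $F$-closed and $f\in V(\Pw)$. There is a countable set $U(f)\subset\{g\in V(B):g\geq f\}$ such that every $g\in V(B)$ with $g\geq f$ is above some member of $U(f)$.
\end{lem}

\begin{proof}
Let $q_0<\cdots<q_k$ be the values of $f$ and $N_i=\{f\geq q_i\}$, so that $f=q_0+\sum_{i=1}^k(q_i-q_{i-1})1_{N_i}$. Let $U(f)$ consist of all the functions
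$$q_0+\sum_{i=1}^k(q_i-q_{i-1})1_{C_i},\qquad\text{where }N_i\subset C_i\in F(N_i)\cap B.$$
If $f\leq g\in V(B)$, then $N_i\subset\{g\geq q_i\}\in B$. By \eqref{wfn} there are $C_i\in F(N_i)\cap B$ with $N_i\subset C_i\subset\{g\geq q_i\}$, and the corresponding member of $U(f)$ is below $g$.
\end{proof}

\begin{lem}\label{positive}
Let $K$ be a compact $F$-space, and let $B\subset B'$ be subalgebras of $\Pw$ such that $B$ is $F$-closed and $|B'|\leq\aleph_1$. Then every positive $\mathbb Q$-linear map $\mu:V(B)\To C(K)$ has a positive $\mathbb Q$-linear extension to $V(B')$.
\end{lem}

\begin{proof}
Say that a $\mathbb Q$-linear map $\nu:W\To C(K)$, defined on a $\mathbb Q$-subspace $W$ of $V(B')$, is dominated if
$$\nu(w)\leq\mu(g)\quad\text{whenever }w\in W,\ g\in V(B)\text{ and }w\leq g.$$
We do not require that $W$ contain $V(B)$. The zero map on $\{0\}$ is dominated because $\mu$ is positive.

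Suppose that $\nu$ is dominated, $W$ is countable and $f\in V(B')\setminus W$. If $w,w'\in W$, $g\in U(w-f)$ and $g'\in U(w'+f)$, then $w+w'\leq g+g'$, and hence
$$\nu(w)-\mu(g)\leq\mu(g')-\nu(w').$$
Only countably many functions occur on each side, so Seever's theorem gives $y\in C(K)$ above all the left sides and below all the right sides. By Lemma~\ref{coinitial} and the positivity of $\mu$, we get $\nu(w)\pm y\leq\mu(g)$ whenever $w\in W$, $g\in V(B)$ and $w\pm f\leq g$. Multiplying by positive rationals, we see that $\nu(f)=y$ defines a dominated extension to $W+\mathbb Qf$.

We start from $\{0\}$ and repeat this step along an enumeration of $V(B')$ of length at most $\omega_1$, taking unions at limits. The intermediate domains are countable, and we end with a dominated map $\nu$ on $V(B')$. Domination applied to $g\leq g$ and $-g\leq-g$ shows that $\nu$ extends $\mu$, and applied to $w\leq0$ it shows that $\nu$ is positive.
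\end{proof}

\begin{thm}\label{sufficient}
Suppose that $\cc\leq\aleph_2$ and $\Pw$ has the weak Freese--Nation property. If $K$ is a compact $F$-space, then $C(K)$ is $1$-universally separably injective. If moreover $K$ is infinite, then $C(K)$ contains an isometric copy of $\ell_\infty$.
\end{thm}

\begin{proof}
Let $Y\subset C(K)$ be a separable closed subspace that contains the constants. There are points $x_n\in K$ such that $j(f)=(f(x_n))_n$ is an isometric embedding of $Y$ into $\ell_\infty$. We shall find an operator $Q:\ell_\infty\To C(K)$ of norm one such that $Q\circ j$ is the identity on $Y$.

Each infinite subset of $\Pw$ is contained in an $F$-closed subalgebra of the same cardinality. So there is a countable $F$-closed $B_0$ with $j(Y)\subset\overline{V(B_0)}$. Since $\cc\leq\aleph_2$, it is the first term of a continuous increasing chain $\{B_\alpha\}_{\alpha<\cc}$ of $F$-closed subalgebras of size at most $\aleph_1$ whose union is $\Pw$. As $C(K)$ is $1$-separably injective, $j^{-1}$ extends to an operator $Q_0:\overline{V(B_0)}\To C(K)$ of norm one. This operator is positive, because $\|Q_0\|=1$ and $Q_01=1$. Using Lemma~\ref{positive} at successor stages and unions at limits, we extend $Q_0|_{V(B_0)}$ to a positive $\mathbb Q$-linear map on $V(\Pw)$. Being positive and preserving $1$, this map does not increase norms. Its continuous extension to $\ell_\infty$ is the desired operator $Q$.

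Now let $R\subset S$ be Banach spaces with $R$ separable, and let $t:R\To C(K)$ be an operator. Take $Y\supset t(R)$ as above. By the Hahn--Banach theorem $j\circ t$ extends to $\tilde t:S\To\ell_\infty$ with the same norm, and $Q\circ\tilde t$ is an extension of $t$ of norm $\|t\|$.

If $K$ is infinite, a sequence of disjointly supported functions of norm one gives an isometric embedding $c_0\To C(K)$. Extend it to $T:\ell_\infty\To C(K)$ with $\|T\|=1$. Lemma~\ref{james}(2) applies to $T$ for every $\varepsilon$, so $T$ is an isometric embedding.
\end{proof}

\section{The constant $2$ for spaces $C(K)$}

Constants below $2$ give no new spaces $C(K)$. This is known (cf.\ \cite{sepinybook}, and \cite{IsbSem} for injective spaces), and we recall the argument.

\begin{lem}\label{belowtwo}
If $C(K)$ is $\lambda$-separably injective and $\lambda<2$, then $K$ is an $F$-space.
\end{lem}

\begin{proof}
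Two disjoint cozero sets can be written as $U=\{f>0\}$ and $V=\{f<0\}$ with $f\in C(K)$. Let $Y$ be the separable space of continuous functions of $f$, and let $v=1_U-1_V\in\ell_\infty(K)$. Extend the inclusion $Y\subset C(K)$ to $T:Y+\mathbb Rv\To C(K)$ with $\|T\|\leq\lambda$. For $x\in U$ there is $y\in Y$ vanishing outside $U$ with $0\leq y\leq1=y(x)$. Since $\|v-2y\|\leq1$, we get $Tv(x)\geq2-\lambda>0$. In the same way $Tv\leq\lambda-2<0$ on $V$. So $U$ and $V$ have disjoint closures.
\end{proof}

\begin{thm}\label{two}
There is an infinite compact space $K$ such that $C(K)$ is $2$-separably injective and does not contain $\ell_\infty$.
\end{thm}

\begin{proof}
For $\alpha\leq\cc$, let $Z_\alpha$ be the disjoint union of $\omega$ and $\alpha\times\omega$. At stage $\alpha<\cc$ of a recursion we shall choose points $d(\alpha,n)\in Z_\alpha$ for $n\in\omega$, two ultrafilters $p_\alpha\neq q_\alpha$ on $\omega$, and a set $M_\alpha\in p_\alpha\setminus q_\alpha$.

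When this has been done below $\beta$, and $\alpha\leq\beta$, each $f\in\ell_\infty(Z_\alpha)$ has a unique extension to $Z_\beta$ that satisfies
\begin{equation}\label{copy}
f(\gamma,n)=f(d(\gamma,n))\quad\text{for }\alpha\leq\gamma<\beta\text{ and }n\in\omega.
\end{equation}
These extension maps form a commuting system of isometric unital algebra embeddings, through which we regard $\ell_\infty(Z_\alpha)$ as a subalgebra of $\ell_\infty(Z_\beta)$. For $\gamma<\beta$ and $f\in\ell_\infty(Z_\beta)$ put
$$\delta_\gamma(f)=\frac12\Big(\lim_{n\to p_\gamma}f(\gamma,n)-\lim_{n\to q_\gamma}f(\gamma,n)\Big).$$
This number does not change when $f$ is extended further. The kernel of $\delta_\gamma$ is a closed unital subalgebra, as both limits are multiplicative.

We construct at the same time an increasing chain of closed unital subalgebras $A_\beta\subset\ell_\infty(Z_\beta)$, $\beta\leq\cc$, such that
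\begin{enumerate}
\item $A_\beta$ has density at most $|\beta|+\aleph_0$,
\item $\delta_\gamma$ vanishes on $A_\beta$ for all $\gamma<\beta$.
\end{enumerate}
Let $A_0$ be the algebra of convergent sequences. At limit stages take the closure of the union, which preserves (1) and (2). By the book-keeping of Proposition~\ref{exists}, at stage $\alpha$ we are given a sequence $(f_n)$ in $A_\alpha$ with $\|f_n\|>9/10$ for all $n$, and a triple $(R,S,t)$, where $R\subset S$ are closed subspaces of $C[0,1]$ and $t:R\To A_\alpha$ is an operator. Every such sequence and every such triple over any $A_\beta$, $\beta<\cc$, is given at some stage.

First we treat the sequence. Choose $d(\alpha,n)\in Z_\alpha$ with $|f_n(d(\alpha,n))|>9/10$. The map $f\mapsto(f(d(\alpha,n)))_n$ sends $A_\alpha$ onto a unital subalgebra of $\ell_\infty=C(\beta\omega)$ of density less than $\cc$. This subalgebra is not dense, so by the Stone--Weierstrass theorem there are ultrafilters $p_\alpha\neq q_\alpha$ that it does not separate. Pick any $M_\alpha\in p_\alpha\setminus q_\alpha$. By \eqref{copy}, $\delta_\alpha$ vanishes on $A_\alpha\subset\ell_\infty(Z_{\alpha+1})$.

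Next we treat the triple. Define an operator $P$ on $\ell_\infty(Z_{\alpha+1})$ by letting $Pf$ vanish on $Z_0$ and, for $\gamma\leq\alpha$,
$$Pf(\gamma,n)=\begin{cases}\delta_\gamma(f)&\text{if }n\in M_\gamma,\\-\delta_\gamma(f)&\text{if }n\notin M_\gamma.\end{cases}$$
Then $\|P\|\leq1$, $P$ vanishes on $A_\alpha$, and $\delta_\gamma\circ P=\delta_\gamma$ for $\gamma\leq\alpha$. Extend $t$ to $\tilde t:S\To\ell_\infty(Z_{\alpha+1})$ with the same norm, and put $u=\tilde t-P\tilde t$. The operator $u$ extends $t$, $\|u\|\leq2\|t\|$, and $\delta_\gamma\circ u=0$ for all $\gamma\leq\alpha$. So the closed algebra $A_{\alpha+1}$ generated by $A_\alpha\cup u(S)$ satisfies (1) and (2). This completes the recursion.

As an infinite-dimensional closed unital subalgebra of $\ell_\infty(Z_\cc)$, the space $A_\cc$ is isometric to $C(K)$ for an infinite compact $K$. Each of its separable subspaces lies in some $A_\alpha$ with $\alpha<\cc$, so the operators $u$ show that it is $2$-separably injective.

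Suppose that $A_\cc$ contains $\ell_\infty$, and take $T$ from Lemma~\ref{james} for $\varepsilon=1/10$. The sequence $(Te_n)$ was treated at some stage $\alpha$, so $|Te_n(\alpha,n)|>9/10$ for all $n$ by \eqref{copy}. Let $f=T1_{M_\alpha}$. By Lemma~\ref{james}(2), $|f(\alpha,n)|>4/5$ for $n\in M_\alpha$ and $|f(\alpha,n)|\leq1/10$ for $n\notin M_\alpha$. Hence $\delta_\alpha(f)\neq0$, which contradicts (2).
\end{proof}

Putting together the last three sections, we obtain the characterization of $(C_\lambda)$.

\begin{cor}\label{mainC}
For $\lambda\geq1$ the following are equivalent:
\begin{enumerate}
\item Every infinite-dimensional $\lambda$-separably injective space $C(K)$ contains $\ell_\infty$.
\item Every $\lambda$-separably injective space $C(K)$ is universally separably injective.
\item $\lambda<2$, $\cc\leq\aleph_2$ and $\Pw$ has the weak Freese--Nation property.
\end{enumerate}
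When they hold, the copies in (1) can be taken isometric and the spaces in (2) are $1$-universally separably injective.
\end{cor}

\begin{proof}
Lemma~\ref{belowtwo} and Theorem~\ref{sufficient} give $3\Rightarrow2$ and the last assertion, and $2\Rightarrow1$ is in \cite{sepiny}. Assume (1). Then $\lambda<2$ by Theorem~\ref{two}. Let $\K$ be the Stone space of an infinite tightly $\sigma$-filtered algebra with the countable separation property. The space $C(\K)$ is $1$-separably injective, so it contains $\ell_\infty$, and Theorem~\ref{necessary} gives the rest of (3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AviBre} A. Avil\'es and C. Brech, \emph{A Boolean algebra and a Banach space obtained by push-out iteration}, Topology Appl. 158 (2011), 1534--1550.

\bibitem{unidisp} A. Avil\'es, F. Cabello S\'anchez, J. M. F. Castillo, M. Gonz\'alez and Y. Moreno, \emph{Banach spaces of universal disposition}, J. Funct. Anal. 261 (2011), 2347--2361.

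\bibitem{sepiny} A. Avil\'es, F. Cabello S\'anchez, J. M. F. Castillo, M. Gonz\'alez and Y. Moreno, \emph{On separably injective Banach spaces}, Adv. Math. 234 (2013), 192--216; with corrigendum, arXiv:1103.6064.

\bibitem{sepinybook} A. Avil\'es, F. Cabello S\'anchez, J. M. F. Castillo, M. Gonz\'alez and Y. Moreno, \emph{Separably injective Banach spaces}, Lecture Notes in Mathematics 2132, Springer, 2016.

\bibitem{AK} A. Avil\'es and P. Koszmider, \emph{A 1-separably injective Banach space that does not contain $\ell_\infty$}, arXiv:1609.02685. Statements are cited with the numbering of the arXiv version.

\bibitem{AviRos} A. Avil\'es and M. Rossetto, \emph{Tight $\sigma$-filtrations and the ball fixed point property of $C(\omega^*)$}, arXiv:2610.16672.

\bibitem{DowHart} A. Dow and K. P. Hart, \emph{Applications of another characterization of $\beta\mathbb N\setminus\mathbb N$}, Topology Appl. 122 (2002), 105--133.

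\bibitem{FKS} S. Fuchino, S. Koppelberg and S. Shelah, \emph{Partial orderings with the weak Freese--Nation property}, Ann. Pure Appl. Logic 80 (1996), 35--54.

\bibitem{Geschke} S. Geschke, \emph{On tightly $\kappa$-filtered Boolean algebras}, Algebra Universalis 47 (2002), 69--93.

\bibitem{Haydon} R. Haydon, \emph{A non-reflexive Grothendieck space that does not contain $\ell_\infty$}, Israel J. Math. 40 (1981), 65--73.

\bibitem{IsbSem} J. R. Isbell and Z. Semadeni, \emph{Projection constants and spaces of continuous functions}, Trans. Amer. Math. Soc. 107 (1963), 38--48.

\bibitem{Koppelberg} S. Koppelberg, \emph{Applications of $\sigma$-filtered Boolean algebras}, in: Advances in Algebra and Model Theory, Gordon and Breach, 1997, 199--213.

\bibitem{Kunen} K. Kunen, \emph{Inaccessibility properties of cardinals}, Ph.D. thesis, Stanford University, 1968.

\bibitem{lindenstrauss} J. Lindenstrauss, \emph{On the extension of operators with range in a $C(K)$ space}, Proc. Amer. Math. Soc. 15 (1964), 218--225.

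\bibitem{Partington} J. R. Partington, \emph{Subspaces of certain Banach sequence spaces}, Bull. London Math. Soc. 13 (1981), 162--166.

\bibitem{Seever} G. L. Seever, \emph{Measures on $F$-spaces}, Trans. Amer. Math. Soc. 133 (1968), 267--280.

\end{thebibliography}

\end{document}
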